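\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pmax}{p_{\mathrm{max}}}
\newcommand{\Un}{U^{(n)}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\begin{document}

\title{A Short Proof of Approximate Discrete Entropy Monotonicity for Log-Concave Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Gavalakis' theorem that Tao's entropy monotonicity conjecture holds, at an explicit rate, for log-concave laws on the integers. The error term is also improved: if $X_1,X_2,\ldots$ are i.i.d.\ with such a law, then for all $n\geq 1$ the Shannon entropy satisfies
$$
H(X_1+\cdots+X_{n+1}) \geq H(X_1+\cdots+X_n) + \frac12\log\Bigl(\frac{n+1}{n}\Bigr) - 4ne^{-H(X_1)}.
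$$
As in the original proof, uniform noise is added and the monotonicity of differential entropy is applied. The cost of the noise, whose estimation took up most of that proof, is bounded here by a single use of Gibbs' inequality.
\end{abstract}

\section{Introduction}

\subsection{Monotonicity in the Continuous Setting}

Write $h(T)=-\int_{\mathbb{R}} f\log f$ for the differential entropy of a random variable $T$ with density $f$; all logarithms are natural. Artstein, Ball, Barthe and Naor \cite{artstein} proved that if $T_1,T_2,\ldots$ are i.i.d.\ real random variables with a density and finite variance, then the entropy of $(T_1+\cdots+T_n)/\sqrt n$ is non-decreasing in $n$. Equivalently, for all $n\geq1$,
\begin{equation}\label{abbn}
h(T_1+\cdots+T_{n+1}) \geq h(T_1+\cdots+T_n)+\frac12\log\Bigl(\frac{n+1}{n}\Bigr).
\end{equation}
The case $n=1$ is the Shannon--Stam entropy power inequality for identically distributed summands.

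\subsection{Discrete Analogues}

For the Shannon entropy $H(X)=-\sum_k p(k)\log p(k)$ of a random variable with probability mass function (p.m.f.) $p$, the analogue of \eqref{abbn} already fails when $X$ is constant. Tao \cite{tao} conjectured that it is nearly true at high entropy: for i.i.d., finitely supported $X_i$ in a torsion-free abelian group,
\begin{equation}\label{conj}
H(X_1+\cdots+X_{n+1}) \geq H(X_1+\cdots+X_n)+\frac12\log\Bigl(\frac{n+1}{n}\Bigr)-\epsilon
\end{equation}
once $H(X_1)$ exceeds some threshold depending on $n$ and $\epsilon$. He proved this for $n=1$, and the general case was recently settled by Liu \cite{liu}.

The conjecture does not specify the threshold. For log-concave random variables on $\mathbb{Z}$ and $\epsilon\in(0,1)$, Gavalakis \cite{gavalakis} proved \eqref{conj} under the explicit condition
\begin{equation}\label{oldthreshold}
H(X_1)\geq \log\frac2\epsilon+\log\log\frac2\epsilon+n+27.
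\end{equation}
This is the theorem that we reprove. Following Tao, Gavalakis adds an independent uniform on $(0,1)$ to each summand and applies \eqref{abbn}. The work lies in showing that the uniforms barely change the entropy of the sum. In \cite{gavalakis} this takes an inductive approximation of the smoothed density, a quantitative tail bound, a splitting of the entropy integral into bulk and tails, and a Taylor-type estimate. Fradelizi, Gavalakis and Rapaport \cite{fgr} carried this scheme to $\mathbb{Z}^d$, and El Fartass, Gavalakis and Kontoyiannis \cite{egk} extended it to summands with different laws. For i.i.d.\ summands on $\mathbb{Z}$ and fixed $n$, all three papers give an error of order $H(X_1)e^{-H(X_1)}$.

The closest earlier argument to ours is due to Wang \cite[Lemma 3.2]{wang} and concerns two summands. For independent, finitely supported, integer-valued $X,Y$ with $X$ unimodal, it shows that adding two uniforms raises the entropy of $X+Y$ by at most $\frac12\max_k\mathbb{P}(X=k)$. It uses the explicit form of the smoothed density and a total variation bound for the entropy of a mixture. One could reach more uniforms by combining it with the submodularity of the entropy of sums. Lemma~\ref{mainlemma} below gives up the factor $\frac12$, but treats every number of uniforms at once and needs none of these three ingredients.

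\subsection{Main results and the idea of the proof}

Our first result bounds the cost of the noise, with no lower bound required on the entropy or the variance.

\begin{theorem}\label{approx}
Let $n\geq1$, let $X_1,\ldots,X_n$ be i.i.d.\ and log-concave on $\mathbb{Z}$ with variance $\sigma^2$, and let $U_1,\ldots,U_n$ be i.i.d.\ uniform on $(0,1)$, independent of the $X_i$. Then, with $6/0=\infty$,
\begin{equation}\label{approxeq}
0\leq h\Bigl(\sum_{i=1}^n (X_i+U_i)\Bigr)-H\Bigl(\sum_{i=1}^n X_i\Bigr)\leq (n-1)\min\Bigl\{4e^{-H(X_1)},\frac6\sigma\Bigr\}.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{gavalakis}. The bound there is stated for $\sigma\sqrt n>\max\{2^{n+2},3^7\}$ and is a sum of three positive terms, one of which is
$$
\frac{2^{n+2}}{\sigma\sqrt n}\log(2^{n+2}\sigma\sqrt n).
$$
In that range the logarithm exceeds $6$, and $2^{n+2}\geq n^2\geq(n-1)\sqrt n$, so this term alone exceeds $6(n-1)/\sigma$. It is noted in \cite{egk} that the original proof needs $(12e^3)^{5/3}$ in place of $3^7$. By \eqref{approxeq}, the statement is true in the range first claimed.
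\end{remark}

Here is the idea. Cut the p.m.f.\ of $X_1$ at a mode and insert $n-1$ extra copies of its largest value, $\pmax$. The new sequence dominates the shifts of the p.m.f.\ by $0,1,\ldots,n-1$, which are all the shifts that the integer part of the noise can produce. Yet its total mass is only $1+(n-1)\pmax$. Both properties survive convolution with the other summands, and Gibbs' inequality then bounds the cost of the noise by the logarithm of this mass.

Together with \eqref{abbn}, this gives the main result.

\begin{theorem}\label{main}
Let $n\geq1$ and let $X_1,\ldots,X_{n+1}$ be i.i.d.\ and log-concave on $\mathbb{Z}$. Then
\begin{equation}\label{maineq}
H(X_1+\cdots+X_{n+1}) \geq H(X_1+\cdots+X_n)+\frac12\log\Bigl(\frac{n+1}{n}\Bigr)-4ne^{-H(X_1)}.
\end{equation}
Consequently, for $\epsilon\in(0,1)$, inequality \eqref{conj} holds whenever $H(X_1)\geq\log(4n/\epsilon)$, and in particular under \eqref{oldthreshold}.
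\end{theorem}

Apart from textbook properties of entropy, the only result used without proof is the continuous inequality \eqref{abbn}, which \cite{gavalakis} quotes for the same purpose. Section~\ref{prelim} bounds $\pmax$, and Section~\ref{proofs} proves both theorems.

\section{Notation and Preliminaries}\label{prelim}

An integer-valued random variable with p.m.f.\ $p$ is \emph{log-concave} if its support is an interval of integers and $p(k)^2\geq p(k-1)p(k+1)$ for all $k$. (The support condition is standard, and supports are also taken to be connected in \cite{gavalakis}.) Then $\log p$ is concave on the support, so $p$ is \emph{unimodal}: it is non-decreasing up to a mode and non-increasing afterwards. We write
$$
\pmax=\max_k p(k),\qquad S_n=X_1+\cdots+X_n,\qquad \Un=U_1+\cdots+U_n,
$$
where the $U_i$ are i.i.d.\ uniform on $(0,1)$ and independent of everything else.

We use three standard facts \cite{cover}. First, if $S$ is integer-valued with p.m.f.\ $p_S$, then $S+U_1$ has density $p_S(\floor{x})$, so $h(S+U_1)=H(S)$. Second, adding an independent summand does not decrease entropy. The third is Gibbs' inequality: if $T$ has a bounded density and $g:\mathbb{R}\to[0,1]$ has finite, positive integral, then
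\begin{equation}\label{gibbs}
h(T)\leq \mathbb{E}\log\frac1{g(T)}+\log\int_{\mathbb{R}} g.
\end{equation}

The next two bounds are known with better constants; see Melbourne and Tkocz \cite{mt} for the first, and Bobkov, Marsiglietti and Melbourne \cite{bmm} for the second. We prove them by discretising the familiar inequality $\sqrt{f(0)f(x)}\leq f(x/2)$ for log-concave functions. Theorem~\ref{main} uses the second bound only to know that the variance is finite.

\begin{lemma}\label{pmaxlemma}
If $X$ is log-concave on $\mathbb{Z}$, then
$$
H(X)\leq\log\frac4\pmax \qquad\text{and}\qquad \mathrm{Var}(X)\leq\frac{32}{\pmax^2}.
$$
\end{lemma}

\begin{proof}
Translate $X$ so that $p(0)=\pmax$. The integers $\floor{k/2}$ and $\ceil{k/2}$ lie between $0$ and $k$ and add up to $k$. Hence, by concavity of $\log p$ (or trivially, if $p(k)=0$),
$$
\sqrt{p(0)p(k)}\leq\sqrt{p(\floor{k/2})\,p(\ceil{k/2})}\leq\frac{p(\floor{k/2})+p(\ceil{k/2})}2.
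$$
As $k$ runs over $\mathbb{Z}$, each of $\floor{k/2}$ and $\ceil{k/2}$ takes every integer value twice. Therefore
\begin{equation}\label{halving}
\sum_k\sqrt{p(k)}\leq\frac{2}{\sqrt{p(0)}}\sum_k p(k).
\end{equation}
The right side equals $2\pmax^{-1/2}$, and Jensen's inequality gives
$$
H(X)=2\,\mathbb{E}\log\frac1{\sqrt{p(X)}}\leq2\log\sum_k\sqrt{p(k)}\leq\log\frac4\pmax.
$$

The proof of \eqref{halving} did not use that $p$ sums to one. Applied to the log-concave sequence $\sqrt p$, it gives $\sum_j p(j)^{1/4}\leq4\pmax^{-3/4}$. Since $p(j)\geq p(k)$ for $j$ between $0$ and $k$, it follows that $|k|\,p(k)^{1/4}\leq4\pmax^{-3/4}$ for every $k$. Thus
\[
\mathrm{Var}(X)\leq\sum_k k^2p(k)\leq16\pmax^{-3/2}\sum_k\sqrt{p(k)}\leq\frac{32}{\pmax^2}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{approx} and \ref{main}}\label{proofs}

We shall build the function $g$ in \eqref{gibbs} from the pointwise maximum of the shifts of a p.m.f. Using the maximum of a family of laws as a reference measure is Shtarkov's device from universal coding \cite{shtarkov}. It also underlies the bound on mutual information by maximal leakage \cite{iwk}.

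\begin{lemma}\label{mainlemma}
Let $X,Y$ be independent and integer-valued, where $X$ has a unimodal p.m.f.\ $p$, and let $S=X+Y$ have finite entropy. Then, for every $n\geq1$,
$$
H(S)\leq h(S+\Un)\leq H(S)+\log\bigl(1+(n-1)\pmax\bigr).
$$
\end{lemma}

\begin{proof}
The lower bound holds because $h(S+\Un)\geq h(S+U_1)=H(S)$.

For the upper bound, let $m$ be a mode of $p$. By unimodality,
$$
w(k):=\max_{0\leq j\leq n-1}p(k-j)=
\begin{cases}
p(k), & k<m,\\
\pmax, & m\leq k\leq m+n-1,\\
p(k-n+1), & k>m+n-1.
\end{cases}
$$
So the function $g(x):=\sum_y\mathbb{P}(Y=y)\,w(\floor{x}-y)$ satisfies
$$
\int_{\mathbb{R}}g=\sum_k w(k)=1+(n-1)\pmax.
$$
For $k\in\mathbb{Z}$ and $0\leq u<n$, taking $j=\floor{u}$ in the definition of $w$ gives
$$
g(k+u)\geq\sum_y\mathbb{P}(Y=y)\,p(k-y)=p_S(k).
$$
Since $0<\Un<n$, we have $g(S+\Un)\geq p_S(S)$, and hence
$$
\mathbb{E}\log\frac1{g(S+\Un)}\leq H(S).
$$
Now apply \eqref{gibbs} to $T=S+\Un$, whose density is at most $1$.
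\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
By Lemma~\ref{pmaxlemma}, $H(S_n)\leq nH(X_1)<\infty$ and
$$
\pmax\leq\min\{4e^{-H(X_1)},6/\sigma\}.
$$
Apply Lemma~\ref{mainlemma} with $X=X_1$ and $Y=S_n-X_1$, and use $\log(1+t)\leq t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The variables $T_i=X_i+U_i$ are i.i.d., have a density, and have finite variance by Lemma~\ref{pmaxlemma}. Using in turn the upper bound in \eqref{approxeq} for $n+1$ summands, inequality \eqref{abbn}, and the lower bound in \eqref{approxeq}, we get
\begin{align*}
H(S_{n+1})+4ne^{-H(X_1)}&\geq h(S_{n+1}+U^{(n+1)})\\
&\geq h(S_n+\Un)+\frac12\log\Bigl(\frac{n+1}{n}\Bigr)\\
&\geq H(S_n)+\frac12\log\Bigl(\frac{n+1}{n}\Bigr).
\end{align*}
This is \eqref{maineq}, and the error is at most $\epsilon$ when $H(X_1)\geq\log(4n/\epsilon)$. Finally, \eqref{oldthreshold} implies this condition, because
$$
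\log\frac{4n}{\epsilon}=\log\frac2\epsilon+\log(2n)\leq\log\frac2\epsilon+n
$$
and $\log\log(2/\epsilon)>\log\log2>-1$ for $\epsilon\in(0,1)$.
\end{proof}

\begin{remark}
One threshold, $H(X_1)\geq\log(2/\epsilon^2)$, gives \eqref{conj} for all $n$ simultaneously. For $n\leq1/(2\epsilon)$ this follows from Theorem~\ref{main}. For larger $n$ we have $\frac12\log(1+\frac1n)\leq\epsilon$, so $H(S_{n+1})\geq H(S_n)$ is enough.
\end{remark}

\begin{remark}
In Lemma~\ref{mainlemma}, unimodality served only to evaluate $\sum_k w(k)$. For an arbitrary p.m.f.\ on $\mathbb{Z}$, telescoping gives
$$
w(k)\leq p(k)+\sum_{j=1}^{n-1}\bigl(p(k-j)-p(k-j+1)\bigr)_+.
$$
Hence $\sum_k w(k)\leq1+(n-1)\delta$, where $\delta=\frac12\sum_k|p(k)-p(k+1)|$ is the total variation distance between the laws of $X$ and $X+1$. The same proof therefore yields \eqref{conj} with $\epsilon=\log(1+n\delta)$ for all i.i.d.\ integer-valued summands of finite variance.
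\end{remark}

\end{document}
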